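\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{result}{Result}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Regular Cylindrically Symmetric-Static Brans-Dicke-Maxwell Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all static, cylindrically symmetric metrics with a regular axis that solve the Brans-Dicke-Maxwell equations when the scalar and Maxwell fields are cylindrically symmetric but may depend on time. They form a three-parameter deformation of the Bonnor-Melvin universe and are geodesically complete for $\omega\ge-1$. The diagonal ones are given in closed form by theta functions, and for every $\omega\neq-3/2$ they include complete solutions with a non-constant scalar. We also prove, for $\omega>-3/2$ and without any spatial symmetry, that a time-independent scalar on a globally hyperbolic static solution is constant, provided the lapse obeys a growth bound.
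\end{abstract}

\section{Introduction}

In the Brans-Dicke theory \cite{BD} the gravitational constant is replaced by the inverse of a scalar field $\phi$. Exact solutions show how far the geometries of this theory can depart from those of general relativity. A natural test case is the Bonnor-Melvin universe \cite{BM}, a static tube of magnetic flux which is held together by its own gravity and is free of singularities.

Static cylindrical Einstein-Maxwell fields are surveyed in \cite{SKMHH,MacCallum,BSW}. Baykal and Delice \cite{BaykalDelice} found the Brans-Dicke solutions with an axial or azimuthal magnetic field or a radial electric field. They concluded that the theory has no everywhere regular solution of this kind: their version of the Bonnor-Melvin universe is singular on the axis unless $\phi$ is constant. Further solutions have since been obtained by generating techniques \cite{KD,FCB} and in higher dimensions \cite{CD}. Above four dimensions the Maxwell field acts as a source for $\phi$, and a dilatonic Melvin solution exists. In four dimensions we know of no regular counterpart with a non-constant scalar.

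The cylindrical Brans-Dicke solutions in these works have time-independent fields. The field equations do not require this of a static metric. In general relativity, Maxwell fields that fail to inherit a static symmetry were studied in \cite{MV,Tod,CNTV}, and MacCallum and Van den Bergh \cite{MV} reduced the cylindrical case to ordinary differential equations.

Here we allow both fields to depend on time and find all solutions with a regular axis. The main new exact solution is (\ref{main}) below, in which the Bonnor-Melvin factor $1+B^2r^2/4$ is replaced by theta functions. We determine exactly when it is geodesically complete. The family also contains complete static Einstein-Maxwell space-times other than the Bonnor-Melvin and Bertotti-Robinson ones. The uniqueness conjecture of Garfinkle and Glass \cite{GG} can therefore hold only if the Maxwell field is also assumed to be static. Finally, we extend the negative conclusion of \cite{BaykalDelice} for a static scalar to metrics with no spatial symmetry. The closest earlier theorem of this type that we know, due to Reiris \cite{Reiris}, has no Maxwell field.

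Section 2 contains the notation and the field equations. In Section 3 we derive the general regular solution and then treat an axial field, a helical field and a static scalar in turn.

\section{Field Equations}

We use the Lagrangian $\phi R-\omega(\nabla\phi)^2/\phi-F_{\mu\nu}F^{\mu\nu}$, with $\phi>0$ and $\kappa=\omega+3/2\neq0$. The field equations are $\Box\phi=0$, $dF=d{*F}=0$ and
\be\label{jordan}
\phi G_{\mu\nu}=\frac{\omega}{\phi}\Big(\nabla_\mu\phi\nabla_\nu\phi-\frac12g_{\mu\nu}(\nabla\phi)^2\Big)+\nabla_\mu\nabla_\nu\phi+T_{\mu\nu},
\ee
where $T_{\mu\nu}=2F_{\mu\lambda}F_\nu{}^\lambda-\frac12g_{\mu\nu}F_{\alpha\beta}F^{\alpha\beta}$. In terms of $\tilde g=\phi g$ and $s=\ln\phi$ they read
\be\label{einstein}
\tilde R_{\mu\nu}=\kappa\,\partial_\mu s\,\partial_\nu s+\phi^{-1}T_{\mu\nu},\qquad \tilde\Box s=0 .
\ee
The words static, regular and complete will always refer to $g$, the metric that governs test particles.

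We write the static cylindrically symmetric metric as
\be\label{metric}
g=N^2(-dt^2+dr^2)+e^{2U}(dz+w\,d\varphi)^2+e^{-2U}W^2d\varphi^2 ,
\ee
where $N,U,w,W$ depend on $r\in[0,r_*)$, the coordinates $t,z$ range over $\mathbb R$, and $\varphi$ has period $2\pi$. The ansatz of \cite{BaykalDelice} has $w=0$. The axis is \emph{regular} if $N$, $U$, $w/r^2$, $W/r$ are smooth even functions and, after rescaling $t$ and $z$,
\[
N(0)=1,\qquad U(0)=0,\qquad W'(0)=1 .
\]
A change $\varphi\to\varphi+{\rm const}\cdot z$ shifts $w''(0)$ by an arbitrary amount, and we use it to set $w''(0)=0$.

We assume that $\phi$ and $F$ are smooth, also on the axis, and invariant under $\partial_z$ and $\partial_\varphi$. Nothing is assumed about their dependence on $t$. By Maxwell's equations $F_{z\varphi}$ and $(*F)_{z\varphi}$ are constants, and both vanish on the axis. Hence $F=d(A_zdz+A_\varphi d\varphi)$, with potentials depending on $t$ and $r$. Put
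\[
\rho=\phi W,\qquad u=U+s/2,\qquad \Gamma=\ln N+U+s .
\]
Then $\tilde g=e^{2(\Gamma-u)}(-dt^2+dr^2)+e^{2u}(dz+w\,d\varphi)^2+e^{-2u}\rho^2d\varphi^2$ is the usual metric of a cylindrical wave. Its reduced Lagrangian is
\[
\nabla\rho\cdot\nabla\Gamma-\rho\Big[(\nabla u)^2+\frac{e^{4u}}{4\rho^2}(\nabla w)^2+e^{-2u}(\nabla A_z)^2+\frac{e^{2u}}{\rho^2}(\nabla A_\varphi-w\nabla A_z)^2+\frac\kappa2(\nabla s)^2\Big],
\]
with products taken in the metric $-dt^2+dr^2$. Let $\partial_\pm=\partial_r\pm\partial_t$, $h_\pm=\partial_\pm\ln\rho$ and
\be\label{Pc}
P_\pm=\partial_\pm u\pm\frac{ie^{2u}}{2\rho}\partial_\pm w,\qquad
c_\pm=e^{-u}\partial_\pm A_z\pm\frac{ie^{u}}{\rho}(\partial_\pm A_\varphi-w\,\partial_\pm A_z).
\ee
Varying $\Gamma,s,u,w,A_z,A_\varphi$ and using $\partial_+\partial_-=\partial_-\partial_+$ gives
\begin{gather}
\partial_+\partial_-\rho=0,\qquad \partial_+(\rho\,\partial_-s)+\partial_-(\rho\,\partial_+s)=0,\label{rho}\\
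\partial_\mp P_\pm+\tfrac12(h_+P_-+h_-P_+)=2i(\im P_\mp)P_\pm-c_\pm\bar c_\mp,\label{Peq}\\
\partial_\mp c_\pm+\tfrac12(h_+c_-+h_-c_+)=i(\im P_\mp)c_\pm+P_\pm c_\mp .\label{ceq}
\end{gather}
Equations (\ref{ceq}) are equivalent to $dF=d{*F}=0$. The components of (\ref{einstein}) along $\partial_\pm$ are
\be\label{constraint}
h_\pm\partial_\pm\Gamma-\frac{\partial_\pm^2\rho}{2\rho}=|P_\pm|^2+|c_\pm|^2+\frac\kappa2(\partial_\pm s)^2 .
\ee
The one remaining equation, of second order in $\Gamma$, follows from the Bianchi identity wherever $d\rho\ne0$. This system is a first-order form of the Ernst equations \cite{Ernst}, with the scalar included as in \cite{EG}. We shall also need
\be\label{stress}
T(\partial_\pm,\partial_\pm)=2\phi|c_\pm|^2,\qquad T_{22}+iT_{23}=\phi N^{-2}c_+\bar c_- ,
\ee
where $2,3$ refer to the unit one-forms $e^U(dz+w\,d\varphi)$ and $e^{-U}Wd\varphi$.

\section{Solutions}

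A static metric leaves little freedom in the time dependence of the fields. We begin with the scalar. Equations (\ref{rho}) read
\[
W\phi_{tt}=(W\phi)_{rr},\qquad W\phi_{tt}=(W\phi_r)_r .
\]
Their difference is $(W'\phi)_r=0$, so that $\phi=\Theta(t)/W'(r)$ with $\Theta=\phi(t,0)>0$. Thus $\rho=\Theta S$, where $S=W/W'$, and $\ddot\Theta/\Theta=S''/S$ is a constant. As $\Theta$ is positive on all of $\mathbb R$, this constant is non-negative, and we call it $4\sigma^2$ with $\sigma\ge0$. Regularity of the axis gives
\be\label{SW}
S=\frac{\sinh2\sigma r}{2\sigma},\qquad W=\frac{\tanh\sigma r}{\sigma},\qquad \phi=\Theta(t)\cosh^2\sigma r .
\ee
Here and below, formulas at $\sigma=0$ are understood as limits. We may replace $(\phi,F)$ by $(\lambda^2\phi,\lambda F)$ and $t$ by $\pm t+{\rm const}$. This leaves the cases $\Theta=e^{2\sigma t}$, and $\Theta=\cosh2\sigma t$ with $\sigma>0$.

The second case gives no further metrics. On the axis the electric and magnetic fields point along $z$, so $T(l,l)=0$ for $l=\partial_t+\partial_z$. By (\ref{jordan}), the constant $G(l,l)$ equals $\omega\dot\Theta^2/\Theta^2+4\sigma^2$ there, which forces $\omega=0$. Equations (\ref{jordan}) and (\ref{stress}) then give $|c_\pm|^2=f_1(r)\pm f_2(r)\tanh2\sigma t$ for some $f_1,f_2$, while $c_+\bar c_-$ is independent of $t$. Hence $f_2=0$, that is $T_{tr}=0$. By energy conservation $T_{tt}=\phi f_1$ is then independent of $t$, so $F=0$. For $\omega=0$ and $F=0$ the equations are linear in $\phi$. Therefore $\phi+\phi_t/2\sigma$ is a solution with the same metric, and it has $\Theta=e^{2\sigma t}$.

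From now on
\be\label{phi}
\phi=e^{2\sigma t}\cosh^2\sigma r .
\ee
Define
\be\label{hpq}
h=\frac{S'}{S},\qquad p=U'+\sigma\tanh\sigma r,\qquad q=\frac{e^{2U}w'}{2W}.
\ee
Then $h_\pm=h\pm2\sigma$ and $P_\pm=p\pm(\sigma+iq)$, so (\ref{ceq}) is a linear system with coefficients independent of $t$. By (\ref{jordan}) and (\ref{stress}), $|c_\pm|$ and $c_+\bar c_-$ are independent of $t$ as well. On the axis $c_+=-c_-$.

Suppose first that $c_\pm$ vanish on the axis. For $n=|c_+|^2+|c_-|^2$, equation (\ref{ceq}) gives $n'\le-h|c_++c_-|^2+{\rm const}\cdot n$ on each compact subinterval of $[0,r_*)$. Hence $F=0$.

Otherwise $c_\pm\neq0$ near the axis, and there $c_\pm(t,r)=e^{i\alpha(t,r)}c_\pm(0,r)$ with a common real phase. By (\ref{ceq}) both $\partial_\pm\alpha$ are independent of $t$, so $\partial_t\alpha$ is a constant $\Omega$. The pair $\partial_tc_\pm-i\Omega c_\pm$ solves (\ref{ceq}) and vanishes for small $r$ and all $t$. The system is hyperbolic with $r$ as the evolution variable, so this pair vanishes everywhere.

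In both cases we may write $c_\pm=e^{i\Omega t}(C(r)\pm D(r))$, that is
\be\label{F}
F=e^{u}\re\big[e^{i\Omega t}(C\,dr+D\,dt)\big]\wedge(dz+w\,d\varphi)
+\rho e^{-u}\im\big[e^{i\Omega t}(D\,dr+C\,dt)\big]\wedge d\varphi .
\ee
A constant duality rotation makes $B=D(0)$ real and non-negative.

\subsection{The General Regular Solution}

Equations (\ref{Peq}) and (\ref{ceq}) now become
\be\label{ode}
\begin{aligned}
p'+hp&=2\sigma^2+2q^2+|D|^2-|C|^2, &\quad q'+2pq&=-2\im(D\bar C),\\
C'+hC&=pC+(\sigma+i\Omega-2iq)D, & D'+pD&=(\sigma+i\Omega)C,
\end{aligned}
\ee
with $p=q=C=0$ and $D=B$ at $r=0$. Introduce
\[
\cE=p^2+q^2+\sigma^2+|C|^2+|D|^2,\qquad \cJ=\sigma p+\re(C\bar D).
\]
The left side of (\ref{constraint}) equals $(h\pm2\sigma)\Gamma'$. Its right side equals $\cE\pm2\cJ+2\kappa\sigma(h\pm2\sigma)\tanh\sigma r$. These two equations are therefore equivalent to
\be\label{lapse}
(\ln N)'=2(\omega+1)\sigma\tanh\sigma r+\frac{\cE}{h}-p,\qquad \sigma\cE=h\cJ .
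\ee

The initial value problem for (\ref{ode}) has at most one solution. Indeed, the equations for $p$ and $C$ integrate to the form $S^{-1}\int_0^rS\,(\cdots)\,dr$. Since $S$ is increasing, Gr\"onwall's inequality applies to the difference of two solutions.

For existence we use the Briot-Bouquet theorem \cite{IKSY}. It states that a system $x\,dy/dx=G(x,y)$, with $G$ analytic and $G(0,y_0)=0$, has an analytic solution with $y(0)=y_0$ if no eigenvalue of $\partial_yG(0,y_0)$ is a positive integer. Take $x=r^2$, and let $y$ consist of the real components of $(p/r,C/r,q,D)$, with initial values $(\sigma^2+B^2/2,\,(\sigma+i\Omega)B/2,\,0,\,B)$. Since $rh=1+O(x)$ is analytic in $x$, (\ref{ode}) takes the required form. The Jacobian is triangular, with eigenvalues $-1$ and $0$. Thus $p/r$, $C/r$, $q$ and $D$ are analytic in $r^2$. Integrating (\ref{hpq}) and (\ref{lapse}) gives a metric with a regular axis, and the form (\ref{F}) is smooth there.

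It remains to continue the solution and to check the second equation in (\ref{lapse}). From (\ref{ode}),
\[
\cE'=-2h(p^2+|C|^2)+4\sigma\cJ,\qquad \cJ'=-h\cJ+2\sigma(\sigma^2+q^2+|D|^2).
\]
As $2|\cJ|\le\cE$, we have $\cE'\le2\sigma\cE$, so the solution exists for all $r\geq0$. Using $h'=4\sigma^2-h^2$, we also find that $S^2(\sigma\cE-h\cJ)$ is constant. This constant vanishes at $r=0$, so all the field equations hold.

\begin{result}
For each $\omega\ne-3/2$, $\sigma\ge0$, $B\ge0$ and $\Omega\in\mathbb R$, equations (\ref{metric}) and (\ref{SW})--(\ref{lapse}) define a smooth Brans-Dicke-Maxwell solution on $\mathbb R^4$. Up to the normalizations made above, every solution of the form (\ref{metric}) with a regular axis and cylindrically symmetric fields is the part $r<r_*$ of one of these. The only exception is that for $\omega=0$ and $B=0$ the factor $e^{2\sigma t}$ in $\phi$ may be replaced by $\cosh2\sigma t$.
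\end{result}

We turn to the global properties. The optical metric $N^{-2}g|_{t={\rm const}}$ is complete, because $r$ is the optical distance from the axis and the coefficients are independent of $z$. The surfaces $t={\rm const}$ are therefore Cauchy surfaces. Next,
\[
\frac{\cE}{h}-p\ge\frac{\sigma^2-h^2/4}{h}=-\frac1{4SS'}\ge-\frac1{4r}.
\]
If $\omega\ge-1$ or $\sigma=0$, then (\ref{lapse}) gives
\be\label{lower}
N\ge N_0(1+r)^{-1/4}\quad\text{for some }N_0>0 .
\ee
Consider a geodesic whose tangent has squared norm $0$ or $\pm1$, and let $\epsilon=N^2\dot t$ be its conserved energy. The spatial part of its tangent has squared length at most $1+\epsilon^2/N^2$. Under (\ref{lower}) this gives $\dot r^2\le{\rm const}\cdot(1+r)$, so $r$ is bounded on bounded intervals of the affine parameter. On such an interval $N^{\pm1}$ are bounded, and hence so are all Cartesian components of the tangent. The geodesic stays in a compact subset of the tangent bundle and can be continued.

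\begin{result}
All the solutions of Result 1 are globally hyperbolic. If $\omega\ge-1$ or $\sigma=0$, they are timelike, null and spacelike geodesically complete.
\end{result}

\subsection{A Magnetic Field Along the $z$ Direction}

Let $\Omega=0$ and $\sigma>0$. By uniqueness, $C$ and $D$ are real and $q=0$, so the metric is diagonal. In terms of $\xi=(p+iC)/(\sigma+iD)$, the system (\ref{ode}) is
\be\label{riccati}
\xi'+h\xi=2\sigma+iD(\xi^2-1),\qquad D'=(\sigma^2+D^2)\im\xi .
\ee
Set
\[
k=\tanh\sigma r,\qquad k'=\sqrt{1-k^2},\qquad \cD=kk'^2\frac{d}{dk}=\frac k\sigma\frac d{dr}.
\]
The substitution
\be\label{subst}
D=\sigma\tan\vartheta,\qquad \xi=\frac{\cosh2\sigma r-e^{2i\eta}}{\sinh2\sigma r}=\frac{k^2-ik'^2e^{i\eta}\sin\eta}{k},
\ee
with real $\vartheta$ and $\eta$, solves (\ref{riccati}) provided that
\be\label{angles}
\cD\vartheta=-k'^2\sin\eta\cos\eta,\qquad \cD\eta=(1-k'^2\cos^2\eta)\tan\vartheta .
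\ee

We integrate this pair by setting an incomplete elliptic integral equal to a fixed multiple of a period. This device is the one behind the Picard and Hitchin solutions of the sixth Painlev\'e equation \cite{PH}. Let $K,E$ be the complete elliptic integrals of modulus $k$. Let
\[
X=\sqrt{1-k'^2\sin^2\psi},\qquad I_1=\int_0^\psi\frac{d\psi}{X},\qquad I_2=\int_0^\psi X\,d\psi .
\]
Fix $b\ge0$, put $a=2b/\pi$, and define $\psi(k)$ and $Y(k)$ by
\be\label{picard}
I_1=aK,\qquad Y=I_2-a(K-E).
\ee
At fixed $\psi$ one has the standard derivatives \cite[\S19.4]{DLMF}
\begin{gather*}
\cD I_1=k^2I_1-I_2+\frac{k'^2\sin\psi\cos\psi}{X},\qquad \cD I_2=k^2(I_1-I_2),\\
\cD K=E-k'^2K,\qquad \cD(K-E)=k^2E .
\end{gather*}
Differentiating (\ref{picard}) gives $\cD\psi=XY-k'^2\sin\psi\cos\psi$ and $\cD Y=X\cD\psi-k^2Y$. With $\delta=X\sin\psi-Y\cos\psi$ it follows that
\be\label{XY}
\cD X=k'^2\delta\sin\psi,\qquad \cD Y=-k'^2\delta\cos\psi .
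\ee
Now take $\vartheta=\arctan(Y/X)$ and $\eta=\psi-\vartheta$. Then $\delta=\sqrt{X^2+Y^2}\,\sin\eta$, and (\ref{XY}) gives the first equation of (\ref{angles}). The second follows from
\[
\cD\eta=X^2\tan\vartheta-k'^2\cos(\psi+\eta)\sin\vartheta
\]
and the identity $\cos(\psi+\eta)\cos\vartheta=\cos^2\eta-\sin^2\psi$.

All these functions are analytic in $k^2$ at $k=0$, where $X=1/\cosh b$ and $Y=\sin\psi=\tanh b$. Hence $\eta=O(r^2)$ and $\xi=O(r)$. We have thus found the regular solution with
\[
B=\sigma\sinh b .
\]

To obtain the metric, note that (\ref{subst}) and (\ref{XY}) give
\be\label{pCD}
p=\sigma k+X'/X,\qquad C=\psi',\qquad D=\sigma Y/X .
\ee
In particular $e^U=X\cosh b$. Since $\cE/h-p=\cJ/\sigma-p=CD/\sigma$, equation (\ref{lapse}) becomes
\be\label{DN}
\cD\ln N=2(\omega+1)k^2+Y^2-k'^2\frac YX\sin\psi\cos\psi .
\ee
At fixed $k$, regard $\psi,X,Y$ as functions of $v=aK$. Then $\psi_v=X$ and $Y_v=X^2-1+E/K$. The function $L=\int_0^vY\,dv=K\int_0^aY\,da$ satisfies, at fixed $a$,
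\[
\cD L=\int_0^v\Big[\Big(\frac EK-k'^2\Big)Y+\cD Y\Big]dv
=\int_0^v\big[YY_v-k'^2\psi_v\sin\psi\cos\psi\big]dv
=\frac{Y^2-k'^2\sin^2\psi}{2}.
\]
So the last two terms in (\ref{DN}) equal $\cD(2L+\ln X)$, and
\[
N=(\cosh\sigma r)^{2(\omega+1)}Xe^{2L}/\cosh b .
\]

Both $X$ and $e^L$ are quotients of theta functions. Let $K'$ be the complete integral of the first kind of modulus $k'$, let $Q=e^{-\pi K'/K}$, and write
\[
\theta_3(ib)=\sum_{j\in\mathbb Z}Q^{j^2}e^{2jb},\qquad \theta_2(ib)=\sum_{j\in\mathbb Z+1/2}Q^{j^2}e^{2jb}.
\]
With $v=2Kb/\pi$ one has the classical identities \cite[Chs.~20, 22]{DLMF}
\[
X={\rm dn}(v,k')=\frac{\theta_2(0)\,\theta_3(ib)}{\theta_3(0)\,\theta_2(ib)},\qquad
\partial_v^2\ln\theta_2(ib)=X^2-1+\frac EK .
\]
The second shows that $e^L=\theta_2(ib)/\theta_2(0)$. Introduce
\[
\Lambda_2=\frac{\theta_2(ib)}{\theta_2(0)\cosh b},\qquad \Lambda_3=\frac{\theta_3(ib)}{\theta_3(0)} ,
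\]
which are positive and equal to $1$ on the axis. The solution is then
\be\label{main}
\begin{aligned}
g&=(\cosh\sigma r)^{4(\omega+1)}\Lambda_2^2\Lambda_3^2\,(-dt^2+dr^2)+\frac{\Lambda_3^2}{\Lambda_2^2}\,dz^2+\frac{\Lambda_2^2}{\Lambda_3^2}\,\frac{\tanh^2\sigma r}{\sigma^2}\,d\varphi^2,\\
\phi&=e^{2\sigma t}\cosh^2\sigma r,\qquad
A=\sqrt\phi\;\frac{\pi\cosh b}{2K}\;\partial_b\ln\theta_2(ib)\;dz .
\end{aligned}
\ee
The field $dA$ is electric along $z$. Its dual, which supports the same metric and scalar, is a magnetic field along $z$ of strength $\sqrt\phi\,|D|/N$, together with the azimuthal electric field that it induces.

Two limits connect (\ref{main}) with known solutions. Let $\sigma\to0$ with $B=\sigma\sinh b$ fixed. Since $Q=k^2/16+O(k^4)$, we get $\Lambda_2\to1$ and $\Lambda_3\to1+B^2r^2/4$, which is the Bonnor-Melvin universe. For $b=0$ we have $F=0$ and $\Lambda_2=\Lambda_3=1$. The metric $\tilde g$ is then a self-similar wave with the profile studied in \cite{SS}. If in addition $\omega=-1$, then $g$ is the product of a flat Lorentzian plane with Witten's cigar \cite{Witten}.

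For large $r$, Poisson summation gives
\[
\theta_{2,3}(ib)=\sqrt{K/K'}\;e^{b^2K/\pi K'}\big(1+O(e^{-\pi K/K'})\big).
\]
Moreover $K=\sigma r+\ln2+o(1)$ and $K'=\pi/2+O(e^{-2\sigma r})$. Consequently $N$ is asymptotic to a positive multiple of
\[
\exp\big[2\sigma\big(\omega+1+2b^2/\pi^2\big)r\big].
\]
If the exponent is non-negative, (\ref{lower}) holds and the space-time is complete. If it is negative, radial null geodesics reach $r=\infty$ within the finite affine length $\int N^2dr$.

\begin{result}
The solutions of Result 1 with $\sigma>0$ and $\Omega=0$ are given by (\ref{main}). They are geodesically complete if and only if
\be\label{threshold}
\omega\ge-1-\frac{2b^2}{\pi^2},\qquad \sinh b=\frac B\sigma .
\ee
\end{result}

Thus for every $\omega\neq-3/2$ a sufficiently strong field gives a complete solution with a non-constant scalar. The case $b=0$ shows that the bound $\omega\ge-1$ in Result 2 is sharp.

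By (\ref{XY}), $|\cD Y|\le k'^2(1+|Y|)$, so $Y$ is bounded. Hence $(\ln N)'$ and $\psi'$ are bounded, and $U'$, $U''$, $W'$, $W''$ and $(\ln N)''$ are $O(e^{-2\sigma r})$. The orthonormal components of the curvature are therefore $O(N^{-2}e^{-2\sigma r})$. Under (\ref{threshold}) they are bounded and tend to zero at radial infinity.

\subsection{A Helical Field}

Now let $B\Omega\ne0$. Near the axis (\ref{ode}) gives $q=\Omega B^2r^2/2+O(r^4)$, and so $w=\Omega B^2r^4/4+O(r^6)$. The ratio $g_{z\varphi}/g_{\varphi\varphi}$ is not constant, and $\partial_\varphi$ is not hypersurface orthogonal. For $B=0$ the parameter $\Omega$ plays no role. It follows that (\ref{main}), the Bonnor-Melvin metric and flat space exhaust the regular metrics within the diagonal ansatz of \cite{BaykalDelice}.

For $\sigma=0$ the scalar is constant, and we obtain Einstein-Maxwell solutions of the non-inheriting type considered in \cite{MV}. Here $D$ is real and $C$ is imaginary. The electric and magnetic fields are parallel, follow helices around the axis, and oscillate a quarter period out of phase. To first order in $B$ one has $D=BJ_0(\Omega r)$ and $C=iBJ_1(\Omega r)$, the profile of Lundquist's force-free field \cite{Lundquist}.

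By Result 2 these static space-times are geodesically complete. They are not flat, since $B\neq0$. To distinguish them from the Bonnor-Melvin and Bertotti-Robinson universes, recall that the metric determines a non-null Maxwell field up to a constant duality rotation \cite{SKMHH}. In those two universes the complex invariant $(F+i{*F})_{\mu\nu}(F+i{*F})^{\mu\nu}$ has constant phase. Here its phase along the axis is $\pm2\Omega t+{\rm const}$, so the metrics are different.

Garfinkle and Glass \cite{GG} conjectured that those two universes are the only geodesically complete static Einstein-Maxwell space-times. As a statement about static metrics, the conjecture is therefore false. Their supporting argument uses a time-independent Maxwell field, and our examples do not decide the conjecture under that further assumption.

\subsection{A Static Scalar Field}

In Result 1 a time-independent scalar is constant. We now show that this does not depend on cylindrical symmetry. Let $\kappa>0$, and let $g=N^2(-dt^2+\bar g)$ be any static solution on $\mathbb R\times M$, with $M$ connected and $\bar g$ complete, so that the static slices are Cauchy surfaces. Assume $\partial_t\phi=0$, and make no assumption on $F$. In this subsection all derivatives, norms and balls refer to $\bar g$.

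Put $f=-s-2\ln N$, so that $\tilde g=e^{-f}(-dt^2+\bar g)$, and let $\Delta_f=\Delta-\nabla f\cdot\nabla$. Evaluate (\ref{einstein}) on the null vector $\partial_t+e$, where $e$ is any unit vector. Since $T$ obeys the null energy condition,
\be\label{CD01}
({\rm Ric}+\nabla^2f)(e,e)+\tfrac12(\partial_ef)^2\ge\kappa(\partial_es)^2,\qquad \Delta_fs=0 .
\ee
The tensor on the left is the one in Wylie's comparison theory \cite{Wylie}. Its relation to static metrics is discussed in \cite{BF}.

Let $y=|\nabla s|$ and, where $y>0$, let $\nu=\nabla s/y$. Then $\nabla^2s(\nu,\cdot)=dy$, and the trace of $\nabla^2s$ on the plane orthogonal to $\nu$ is $yf_\nu-y_\nu$. Hence $|\nabla^2s|^2\ge|\nabla y|^2+\frac12(yf_\nu-y_\nu)^2$. We insert this and (\ref{CD01}) into Bochner's formula
\[
y\Delta_fy+|\nabla y|^2=|\nabla^2s|^2+y^2({\rm Ric}+\nabla^2f)(\nu,\nu).
\]
The terms in $f_\nu^2$ cancel, and we obtain
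\be\label{bochner}
\Delta_fy+f_\nu y_\nu\ge\kappa y^3 .
\ee

We localize this inequality in the manner of Cheng and Yau \cite{CY}. Fix $x\in M$ and $R>0$. Let $d$ be the distance from $x$, put $\chi=R^2-d^2$, and let $\mu$ be the supremum of $|\nabla\ln N|$ on the ball $d\le R$. If $y(x)>0$, then $\chi y$ has a positive maximum $m$ at an interior point $x_1$ of the ball. On a minimizing geodesic from $x$ to $x_1$ we have $\chi\ge\chi(x_1)$, and therefore $y\le y(x_1)$. Along this geodesic, then,
\[
|\nabla f|\le\beta:=y(x_1)+2\mu .
\]
By the Riccati inequality and (\ref{CD01}), the function $H=\Delta_fd$ satisfies there
\[
H'\le-\tfrac12(H+f')^2+\tfrac12f'^2=-\tfrac12H^2-Hf' .
\]
Wherever $H>2\beta$ this gives $H'\le-\frac12(H-2\beta)^2$. That set is thus an initial segment, and integration yields $H\le2/d+2\beta$. Consequently $-\Delta_f\chi\le6+4\beta d$ at $x_1$, also when $x_1=x$. If $x_1$ lies in the cut locus, we use Calabi's device \cite{CY}: replace $d$ by $\varepsilon$ plus the distance from the point at parameter $\varepsilon$ on the geodesic, and let $\varepsilon\to0$ at the end.

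At the maximum, $\nabla y/y=-\nabla\chi/\chi$ and $\Delta_f\ln(\chi y)\le0$. With (\ref{bochner}) this gives
\[
\kappa y^2\le\frac{6+6\beta d}{\chi}+\frac{8d^2}{\chi^2}\quad\text{at }x_1 .
\]
Multiplying by $\chi^2$, we get $\kappa m^2\le8R^2+6Rm+12\mu R^3$. Finally, $6Rm\le\kappa m^2/2+18R^2/\kappa$ and $R^2y(x)\le m$, so
\be\label{gradient}
|\nabla\ln\phi|^2(x)\le\Big(\frac{16}{\kappa}+\frac{36}{\kappa^2}\Big)\frac1{R^2}+\frac{24\,\mu}{\kappa R}.
\ee
Letting $R\to\infty$ proves the following.

\begin{result}
Let $\omega>-3/2$. Consider a static Brans-Dicke-Maxwell metric with complete optical metric, and suppose that $|\nabla\ln N|=o(d)$ as the optical distance $d$ from a fixed point tends to infinity. If $\phi$ is independent of time, it is constant.
\end{result}

The Bonnor-Melvin metric and the metrics (\ref{main}) have bounded $|\nabla\ln N|$ and satisfy both geometric hypotheses. The solutions (\ref{main}) thus show that the time independence of $\phi$ cannot be omitted for any $\omega>-3/2$.

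\section{Discussion}

The singular axis found in \cite{BaykalDelice} is a consequence of holding the scalar fixed in time. Once that assumption is dropped, the static cylindrical metrics with a regular axis form a family with three parameters: the field strength $B$ on the axis, the rate $\sigma$ of the scalar, and the frequency $\Omega$ of a duality rotation. The Bonnor-Melvin universe is the member $\sigma=\Omega=0$, and (\ref{main}) is its only regular diagonal extension with a non-constant scalar. The coupling $\omega$ enters only through the factor $(\cosh\sigma r)^{2(\omega+1)}$ in the lapse. As in \cite{BaykalDelice}, general relativity is recovered by fixing an integration constant, here $\sigma=0$, at any value of $\omega$.

For $\sigma>0$ the effective gravitational constant decays as $e^{-2\sigma t}$ while the electromagnetic energy density grows as $e^{2\sigma t}$, and this balance allows the geometry to remain static. Completeness is a property of the physical metric $g$. The conformal metric $\phi g$ is self-similar, and it is past incomplete along the axis.

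Some questions remain open. We have not found a closed form for $B\Omega\neq0$, nor the analogue of the threshold (\ref{threshold}) for those solutions when $\sigma>0$ and $\omega<-1$. We also do not know whether the growth condition in Result 4 can be removed.

\end{document}
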